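\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KR}{K\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmgenuine}{Theorem~\ref{thm:genuine}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{$K$-theory, reality, and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heard and Stojanoska that the Anderson dual of $KU$, with its conjugation action, is $\Sigma^4KU$. The equivalence comes from an invariant trace, namely half of a second Chern number. This is an integer because the zeros of a Real section over a $4$-sphere occur in pairs. We use no spectral sequence, and need neither Wood's theorem nor the table of homotopy groups of $KO$. The self-duality of $KO$ and real Bott periodicity are obtained as consequences.
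\end{abstract}
\maketitle

\section{Introduction}

This note gives a direct proof of the equivariant Anderson self-duality of complex $K$-theory. If the action of $C_2$ by complex conjugation is ignored, self-duality can be read off from the ring $\pi_*KU$. The difficulty is to make the equivalence respect the action, and this forces a shift. The result, due to Heard and Stojanoska \cite[Theorem 8.2]{HS}, is the following.

\begin{thmmain}
There is a $C_2$-equivariant equivalence of $KU$-modules $\Sigma^4KU\simeq I_\Z KU$.
\end{thmmain}

It extends at once to Atiyah's genuine $C_2$-spectrum $\KR$ and to its fixed points.

\begin{thmgenuine}
Let $J$ be any genuine $C_2$-spectrum whose underlying spectrum with action is $I_\Z$ with the trivial action. Then $F(\KR,J)\simeq\Sigma^4\KR$ as genuine $\KR$-modules. Moreover, $I_\Z KO\simeq\Sigma^4KO$ as $KO$-modules.
\end{thmgenuine}

The statement about $KO$ goes back to Anderson \cite{And}; see also \cite[Appendix B]{FMS} and \cite[Appendix B]{TY}. Heard and Stojanoska prove it first, by computing the homotopy fixed point, Tate and homotopy orbit spectral sequences and dualizing the last of these. They then use it to lift a generator of $\pi_4I_\Z KU$ to an equivariant class. The shortest argument we know for $KO$ is that of Hebestreit, Land and Nikolaus \cite[Example 2.8]{HLN}. It starts from the ring $\pi_*KO$ and settles a hidden $\eta$-multiplication by Wood's theorem $KO/\eta\simeq KU$; to reach the equivariant theorem one must still add the lifting step. Ricka \cite{Ric} proves the equivariant theorem with the slice spectral sequence, and Greenlees and Meier \cite{GM} relate such results to Gorenstein duality.

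We instead write down the equivariant map. Realification $r\colon KU\to KO$ is invariant under conjugation, so every homomorphism $\pi_{-4}KO\to\Z$ gives rise to an invariant trace on $KU$. Complexification in degree $-4$ is divisible by $2$, and half of it gives a trace whose pairing is perfect. Thus Theorem~\ref{thm:main} needs only one divisibility statement, which we prove by counting zeros of a section. It does not depend on the duality for $KO$, on the vanishing of a Tate spectrum, or on knowing the group $\pi_{-4}KO$.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:parity} proves the divisibility, and Section~\ref{sec:KU} proves Theorem~\ref{thm:main}. In Section~\ref{sec:KO} we deduce Theorem~\ref{thm:genuine}, and Section~\ref{sec:applications} contains two applications.

\begin{rem}
The closest precedent for our method is the work of Hill and Meier on $Tmf_1(3)$ \cite[Theorem 5.5 and Lemma 5.7]{HM}, and the idea of using the transfer to make a dualizing class equivariant is taken from there. They show with the slice spectral sequence that the relevant transfer is an isomorphism. Our contribution is to observe that for $K$-theory a parity count suffices. The parity itself is known. It is contained in Bott's calculation of complexification, and is stated in the form we use by De Nittis and Gomi \cite[\S1]{DG}. The nilpotence argument of Section~\ref{sec:KO} is also standard; compare \cite{Faj} and \cite[\S6]{HS}.
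\end{rem}

\section*{Conventions}
In Section~\ref{sec:KU}, equivariant maps are maps of spectra with $C_2$-action, that is, of functors from $BC_2$ to spectra. Such a map is an equivalence when its underlying map is. An equivariant map from $X$ to a spectrum $Y$ with trivial action is the same as a map $X_{hC_2}\to Y$. Function spectra carry the conjugation action. We write $\sigma$ for the real sign representation. A Real vector bundle over a $C_2$-space is a complex vector bundle with an antilinear involution covering that of the base.

\section{Background on Anderson duality and Real $K$-theory}\label{sec:background}

The Anderson dual of a spectrum $X$ is $I_\Z X=F(X,I_\Z)$, where $I_\Z$ is the fiber of the map $I_\Q\to I_{\Q/\Z}$ and $[X,I_A]=\Hom(\pi_0X,A)$ for $A=\Q,\Q/\Z$. The long exact sequence of this fibration gives $\pi_0I_\Z=\Z$ and natural exact sequences
\begin{equation}\label{eq:UCT}
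0\to\Ext(\pi_{-n-1}X,\Z)\to\pi_nI_\Z X\to\Hom(\pi_{-n}X,\Z)\to0.
\end{equation}
The surjection sends a map $\Sigma^nX\to I_\Z$ to its effect on $\pi_0$.

Let $\KR$ be the commutative ring $C_2$-spectrum representing Atiyah's Real $K$-theory \cite{Ati}; see \cite[Appendix B]{Sch} for a model. We use the following basic facts about it.
\begin{enumerate}[(K1)]
\item Its fixed point spectrum is $KO$. Its underlying spectrum is $KU$, with $C_2$ acting by conjugation $\psi$. We have $\pi_*KU=\Z[u^{\pm1}]$, with $|u|=2$ and $\psi u=-u$.
\item For a representation $V$ we have $\pi_V^{C_2}\KR=\widetilde{KR}(S^V)$, and restriction to the trivial group forgets the Real structure.
\item The class $u$ is the restriction of a unit $\bar u\in\pi_{1+\sigma}^{C_2}\KR$. This is the Real form of complex Bott periodicity \cite[Theorem 2.3]{Ati}.
\end{enumerate}

As for any genuine $C_2$-spectrum, there are restriction and transfer maps
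\[
c\colon KO\to KU,\qquad r\colon KU\to KO,\qquad\text{with}\quad cr=1+\psi
\]
by the double coset formula. They are complexification and realification. The transfer is obtained by taking fixed points in $C_{2+}\wedge\KR\to EC_{2+}\wedge\KR\to\KR$. By the Adams isomorphism \cite[XVI.5.4]{May} it therefore factors as
\[
KU\to KU_{hC_2}\to KO.
\]
In other words, $r$ is equivariant for the trivial action on $KO$.

\section{The second Chern number of a Real bundle}\label{sec:parity}

The space $S^{4\sigma}$ is $\mathbb{R}^4\cup\{\infty\}$ with the involution $x\mapsto-x$. Its fixed points are $0$ and $\infty$.

\begin{lemma}\label{lem:parity}
Every Real vector bundle $E$ over $S^{4\sigma}$ has even second Chern number.
\end{lemma}

\begin{proof}
We may take $E$ to be smooth. We induct on its rank $n$; for $n\le1$ we have $c_2(E)=0$. Let $n\ge2$. The fibers over $0$ and $\infty$ contain nonzero invariant vectors. Extending these and averaging gives an equivariant section $s$ which is nonzero at both points.

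Away from $0$ and $\infty$ the action is free. Equivariant sections there are ordinary sections of the quotient bundle, which has real rank $2n$ over a $4$-manifold. Since the zeros of $s$ form a compact subset of this free locus, a compactly supported perturbation makes $s$ transverse to the zero section while keeping it equivariant.

If $n>2$, then $s$ has no zeros, and $E/\C s$ is a Real bundle of rank $n-1$ with the same Chern classes. If $n=2$, then $c_2(E)$ is the Euler number, which counts the zeros of $s$ with signs. These zeros occur in pairs $\{x,-x\}$, so the count is even.
\end{proof}

\begin{cor}\label{cor:even}
The image of $c\colon\pi_{-4}KO\to\pi_{-4}KU$ lies in $2\pi_{-4}KU$.
\end{cor}

\begin{proof}
Multiplication by $\bar u^4$ identifies this map with the forgetful map $\widetilde{KR}(S^{4\sigma})\to\widetilde K(S^4)$. The second Chern number $\widetilde K(S^4)\to\Z$ is additive because $H^2(S^4)=0$, and it is onto because the quaternionic Hopf bundle has Euler number $\pm1$. As $\widetilde K(S^4)\cong\Z$, it is an isomorphism. Now apply Lemma~\ref{lem:parity}.
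\end{proof}

\section{The Anderson dual of $KU$}\label{sec:KU}

\begin{theorem}\label{thm:main}
There is a $C_2$-equivariant equivalence of $KU$-modules $\Sigma^4KU\simeq I_\Z KU$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:even}, the formula $c(x)=2\lambda(x)u^{-2}$ defines a homomorphism $\lambda\colon\pi_{-4}KO\to\Z$. Since $cr(u^{-2})=(1+\psi)u^{-2}=2u^{-2}$, we have
\[
\lambda r(u^{-2})=1.
\]
By \eqref{eq:UCT}, $\lambda$ is induced by a map $\ell\colon\Sigma^4KO\to I_\Z$. Give its source and target the trivial action. Then the trace
\[
\tau\colon\Sigma^4KU\xrightarrow{\ r\ }\Sigma^4KO\xrightarrow{\ \ell\ }I_\Z
\]
is equivariant. Multiplication followed by $\tau$ is thus an equivariant pairing $\Sigma^4KU\wedge KU\to I_\Z$, whose adjoint is an equivariant map of $KU$-modules
\[
\varphi\colon\Sigma^4KU\to F(KU,I_\Z)=I_\Z KU.
\]
By \eqref{eq:UCT}, the target has no odd homotopy, and $\pi_{2k+4}I_\Z KU=\Hom(\Z u^{-k-2},\Z)$. The map $\varphi$ sends the generator $u^k$ of $\pi_{2k+4}\Sigma^4KU$ to the functional
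\[
u^{-k-2}\longmapsto\lambda r(u^k\cdot u^{-k-2})=1,
\]
which is a generator. Hence $\varphi$ is an equivalence.
\end{proof}

\begin{rem}
A reader who grants the classical fact that complexification is multiplication by $2$ in degrees congruent to $4$ modulo $8$ can omit Section~\ref{sec:parity}. The paragraph above is then the whole proof.
\end{rem}

\section{The Anderson duals of $\KR$ and $KO$}\label{sec:KO}

To pass to genuine spectra and to fixed points we need one more observation.

\begin{prop}\label{prop:detect}
A map of genuine $\KR$-modules is an equivalence if its underlying map is.
\end{prop}

\begin{proof}
Let $M$ be the cofiber, so that $C_{2+}\wedge M\simeq *$. The cofiber sequence $C_{2+}\to S^0\xrightarrow{a}S^\sigma$ shows that $a$, and hence $a^3$, acts invertibly on $M$. But $a^3$ acts through its image in $\pi_{-3\sigma}^{C_2}\KR$. Multiplication by $\bar u^3$ identifies this group with $\widetilde{KO}(S^3)=\pi_2O$, which vanishes because $\pi_2$ of a Lie group does. So $M\simeq *$.
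\end{proof}

In particular, the maps $EC_{2+}\wedge\KR\to\KR\to F(EC_{2+},\KR)$ are equivalences. Their fixed points are equivalences of $KO$-modules
\begin{equation}\label{eq:orbits}
KU_{hC_2}\simeq KO\simeq KU^{hC_2}.
\end{equation}

The next statement covers the usual ways of regarding $I_\Z$ as a genuine spectrum: by inflation, as a cofree spectrum, or as the equivariant dualizing spectrum of \cite{Ric}.

\begin{theorem}\label{thm:genuine}
Let $J$ be any genuine $C_2$-spectrum whose underlying spectrum with action is $I_\Z$ with the trivial action. Then $F(\KR,J)\simeq\Sigma^4\KR$ as genuine $\KR$-modules. Moreover, $I_\Z KO\simeq\Sigma^4KO$ as $KO$-modules.
\end{theorem}

\begin{proof}
A map between the underlying spectra with action of genuine spectra $X$ and $Y$ is the same as a genuine map $EC_{2+}\wedge X\to Y$. Hence $\tau$ refines to a genuine map
\[
\Sigma^4\KR\simeq EC_{2+}\wedge\Sigma^4\KR\to J.
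\]
The adjoint $\KR$-module map $\Sigma^4\KR\to F(\KR,J)$ has underlying map $\varphi$, so it is an equivalence by Proposition~\ref{prop:detect}.

For the second claim, \eqref{eq:orbits} and Theorem~\ref{thm:main} give equivalences of $KO$-modules
\[
I_\Z KO\simeq F(KU_{hC_2},I_\Z)\simeq(I_\Z KU)^{hC_2}\simeq\Sigma^4KU^{hC_2}\simeq\Sigma^4KO.\qedhere
\]
\end{proof}

\section{Applications to periodicity and coinduction}\label{sec:applications}

We have not used the eightfold periodicity of real $K$-theory. In fact it follows by running the argument a second time.

\begin{cor}[Bott, Atiyah]
We have $\Sigma^8\KR\simeq\KR$, and hence $\Sigma^8KO\simeq KO$.
\end{cor}

\begin{proof}
For a real vector bundle $V$ over $S^4$ we have, modulo $2$,
\[
c_2(V\otimes\C)\equiv w_4(V\oplus V)=w_2(V)^2=0.
\]
So $c(\pi_4KO)\subseteq2\pi_4KU$, as in Corollary~\ref{cor:even}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:genuine} now apply with $u^2$ in place of $u^{-2}$, and give $F(\KR,J)\simeq\Sigma^{-4}\KR$. Thus $\Sigma^4\KR\simeq\Sigma^{-4}\KR$.
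\end{proof}

We also recover the formula of \cite[\S3]{HS} for the right adjoint $F(KO,-)$ of the forgetful functor from $KO$-modules to spectra.

\begin{cor}
If the homotopy groups of a spectrum $A$ are finitely generated, then $F(KO,A)\simeq F(I_\Z A,\Sigma^4KO)$.
\end{cor}

\begin{proof}
For every $A$, adjunction and Theorem~\ref{thm:genuine} give
\[
F(KO,I_\Z I_\Z A)\simeq F(I_\Z A,I_\Z KO)\simeq F(I_\Z A,\Sigma^4KO).
\]
When the homotopy groups of $A$ are finitely generated, the natural map $A\to I_\Z I_\Z A$ is an equivalence \cite[Theorem 2.9]{HLN}.
\end{proof}

\begin{rem}
The formula is stated in the first arXiv version of \cite{HS} for all $A$, but some hypothesis is needed. For $A=H\Q$, the left side has $\pi_0=\Q$. By \eqref{eq:UCT} and the display above, the right side has $\pi_0=\Ext(\Ext(\Q,\Z),\Z)$, which is uncountable.
\end{rem}

\begin{thebibliography}{FMS07}

\bibitem[And69]{And} D.~W. Anderson, \emph{Universal coefficient theorems for $K$-theory}, mimeographed notes, University of California, Berkeley, 1969.

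\bibitem[Ati66]{Ati} M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 367--386.

\bibitem[DG14]{DG} G.~De~Nittis and K.~Gomi, \emph{Classification of ``Real'' Bloch-bundles: topological quantum systems of type AI}, J. Geom. Phys. \textbf{86} (2014), 303--338; arXiv:1402.1284.

\bibitem[Faj95]{Faj} L.~Fajstrup, \emph{Tate cohomology of periodic $K$-theory with reality is trivial}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1841--1846.

\bibitem[FMS07]{FMS} D.~S. Freed, G.~W. Moore, and G.~Segal, \emph{The uncertainty of fluxes}, Comm. Math. Phys. \textbf{271} (2007), 247--274.

\bibitem[GM17]{GM} J.~P.~C. Greenlees and L.~Meier, \emph{Gorenstein duality for Real spectra}, Algebr. Geom. Topol. \textbf{17} (2017), 3547--3619.

\bibitem[HLN21]{HLN} F.~Hebestreit, M.~Land, and T.~Nikolaus, \emph{On the homotopy type of L-spectra of the integers}, J. Topol. \textbf{14} (2021), 183--214; arXiv:2004.06889.

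\bibitem[HM17]{HM} M.~A. Hill and L.~Meier, \emph{The $C_2$-spectrum $Tmf_1(3)$ and its invertible modules}, Algebr. Geom. Topol. \textbf{17} (2017), 1953--2011; arXiv:1507.08115.

\bibitem[HS14]{HS} D.~Heard and V.~Stojanoska, \emph{$K$-theory, reality, and duality}, J. K-Theory \textbf{14} (2014), 526--555; arXiv:1401.2581.

\bibitem[May96]{May} J.~P. May et al., \emph{Equivariant homotopy and cohomology theory}, CBMS Regional Conference Series in Mathematics, vol.~91, Amer. Math. Soc., 1996.

\bibitem[Ric16]{Ric} N.~Ricka, \emph{Equivariant Anderson duality and Mackey functor duality}, Glasg. Math. J. \textbf{58} (2016), 649--676; arXiv:1408.1581.

\bibitem[Sch26]{Sch} S.~Schwede, \emph{A Real-global equivariant Segal--Becker splitting, explicit Brauer induction, and global Adams operations}, arXiv:2603.17848.

\bibitem[TY23]{TY} Y.~Tachikawa and M.~Yamashita, \emph{Anderson duality of topological modular forms and its differential-geometric manifestations}, arXiv:2305.06196.

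\end{thebibliography}

\end{document}
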